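\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}

\title{An elementary counterexample to the Ball--Helton conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evert and McCullough recently showed that the coordinate multipliers on a
suitably renormed Sobolev space $H_0^1(D;\C^3)$ form a commuting
$3$-symmetric pair whose symbol has no polynomial factorization. This
disproves the Jordan tuple conjecture of Ball and Helton. Their proof rests
on Choi's nonnegative biquadratic form that is not a sum of squares. We give
a short, self-contained proof based on Fourier series and the triangle
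inequality. It also works for scalar-valued functions and gives explicit
norms.
\end{abstract}

\maketitle

\section{Introduction}

Let $T=(T_1,T_2)$ be a commuting pair of bounded operators on a complex
Hilbert space $\HH$. For $\xi\in\R^2$ put
\[
 U(\xi)=e^{i(\xi_1T_1+\xi_2T_2)},\qquad Q_T(\xi)=U(\xi)^*U(\xi).
\]
The pair is a \emph{commuting $3$-symmetric tuple} if its \emph{symbol}
$Q_T$ is a polynomial of total degree at most two. We say that $Q_T$
\emph{factors} if $Q_T(\xi)=G(\xi)^*G(\xi)$ on $\R^2$ for a polynomial $G$
whose coefficients are bounded operators from $\HH$ into some Hilbert space.

A \emph{Jordan family} is a pair $J_j=S_j+N_j$ on a Hilbert space $\KK$,
where the bounded operators $S_j,N_j$ satisfy
\[
 S_j=S_j^*,\qquad S_jS_k=S_kS_j,\qquad S_jN_k=N_kS_j,\qquad N_jN_k=0
 \qquad (j,k=1,2).
\]
It \emph{extends} $T$ if there is an isometry $Y:\HH\to\KK$ with $J_jY=YT_j$
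for $j=1,2$. In that case
\[
 YU(\xi)=e^{i(\xi_1S_1+\xi_2S_2)}(I+i\xi_1N_1+i\xi_2N_2)Y.
\]
The exponential on the right is unitary, so $Q_T$ factors with
\begin{equation}\label{eq:jordan}
 G(\xi)=(I+i\xi_1N_1+i\xi_2N_2)Y.
\end{equation}
This implication is standard; see \cite{BH,Russo,EM}.

\subsection*{Previous results}
A single $3$-symmetric operator always has a Jordan extension, by work of
Helton \cite{Helton} and Agler \cite{Agler}. Ball and Helton
\cite[Conjecture~5.2]{BH} conjectured the same for commuting $3$-symmetric
tuples. McCullough and Russo \cite{MR} and Russo \cite{Russo} developed the
connection between extensions and factorization. Russo disproved an analogue
of the conjecture for $3$-isometric tuples, using Choi's example \cite{Choi}
of a nonnegative biquadratic form that is not a sum of squares.

The conjecture itself was disproved by Evert and McCullough
\cite[Theorem~1.1]{EM}. Their theorem is the statement below for $m=3$ and
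some $R>0$. To our knowledge, theirs is the only previous proof.

\begin{theorem}\label{thm:main}
Let $R>0$, let $m\ge1$ be an integer, and let $D=\{x\in\R^2:|x|<R\}$. There
is an equivalent Hilbert space norm on $H_0^1(D;\C^m)$ for which the
multipliers $T_jf(x)=x_jf(x)$ form a bounded commuting $3$-symmetric tuple
whose symbol does not factor. In particular, the tuple has no Jordan-family
extension.
\end{theorem}

Here $H_0^1(D;\C^m)$ is the closure of $C_c^\infty(D;\C^m)$ in the norm
\[
 \|f\|_{H^1}^2=\|f\|_2^2+\|\partial_1f\|_2^2+\|\partial_2f\|_2^2,
\]
and $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle_2$ refer to $L^2$.

\subsection*{What is new}
The proof in \cite{EM} quotes Choi's theorem and shows, by a compactness
argument with Gram matrices, that the cone of factorable $3\times3$ matrix
quadratics is closed. It perturbs Choi's form to make it coercive and builds
a norm from it with the Fourier transform. It then recovers the perturbed
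form as a limit of compressions of the symbol as $R\to\infty$.

Our proof uses none of these steps, and it takes no nonfactorable polynomial
as input. Write $z=x_1+ix_2$. We show that a factorization forces
\begin{equation}\label{eq:idea}
 \|z^2f\|\le 2C\|zf\|+C^2\|f\|,
\end{equation}
with a constant $C$ that does not depend on the choice of norm. We then add
to the squared Sobolev norm a term that gives the $n$th angular Fourier mode
the weight $Mn(n-1)$. This weight is nonnegative on the integers and vanishes
at $n=0,1$. For radial $f$, increasing $M$ therefore leaves the right side of
\eqref{eq:idea} fixed and makes the left side as large as we please.

Section~\ref{sec:proof} contains the whole proof. It includes the cases
$m=1,2$, which are not covered by \cite{EM}. Section~\ref{sec:explicit},
which is not needed for the theorem, gives examples with numerical constants.

Multiplication operators on Sobolev spaces are the models used in
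\cite{Helton,BH,EM}. The weight $n(n-1)$ exploits the gap between positivity
on $\Z$ and on $\R$, which also figures in the lifting criterion for
$3$-isometries in \cite{MR}. Inequality \eqref{eq:idea} is modelled on the
identity $J^2=2SJ-S^2$, valid when $J=S+N$, $SN=NS$ and $N^2=0$.

\section{The proof}\label{sec:proof}

\begin{lemma}\label{lem:ineq}
Let $T$ be a commuting $3$-symmetric tuple on $\HH$ whose symbol factors. Let
$(c_a)$ be complex numbers, indexed by a finite or countable subset of
$\R^2$, with $\sum_a(1+|a|)|c_a|<\infty$. Put $C=\sum_a|c_a|$. Then the
series $W=\sum_ac_aU(a)$ converges in norm, and
\[
 \|W^2f\|\le 2C\|Wf\|+C^2\|f\|\qquad(f\in\HH).
\]
\end{lemma}

\begin{proof}
Write $Q_T=G^*G$, so that $\|G(\xi)f\|=\|U(\xi)f\|$ for all $\xi$ and $f$.
Since $Q_T$ is quadratic, $\|G(\xi)\|=\|U(\xi)\|=O(1+|\xi|)$. Hence the
series for $W$ converges absolutely, and the polynomial $G$ is affine.

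For every $a\in\R^2$ the operator $V(a)=G(-a)U(a)$ is an isometry, because
\[
 \|V(a)f\|=\|U(-a)U(a)f\|=\|f\|.
\]
Since $G$ is affine, $G(0)=G(-a)+G(-b)-G(-a-b)$. Multiplying on the right by
$U(a)U(b)=U(b)U(a)=U(a+b)$ gives
\[
 V(0)U(a)U(b)=V(a)U(b)+V(b)U(a)-V(a+b).
\]
Multiply by $c_ac_b$ and sum over $a$ and $b$. All the series converge
absolutely, and we get
\[
 V(0)W^2=2\sum_ac_aV(a)W-\sum_{a,b}c_ac_bV(a+b).
\]
Apply both sides to $f$. Since every $V(\cdot)$ is an isometry, the triangle
inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\HH=H_0^1(D;\C^m)$. Write $z=x_1+ix_2=re^{i\theta}$ and
\[
 L=-i\partial_\theta=-i(x_1\partial_2-x_2\partial_1).
\]

\smallskip
\noindent\emph{Step 1: the norm.}
The operator $L:\HH\to L^2$ is bounded, so
\[
 q(f,g)=\langle (L-1)f,Lg\rangle_2
\]
is a bounded sesquilinear form on $\HH$. For $f\in C_c^\infty(D;\C^m)$,
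expand $f=\sum_{n\in\Z}f_n(r)e^{in\theta}$. Parseval's identity gives
\[
 q(f,f)=2\pi\sum_{n\in\Z}n(n-1)\int_0^R|f_n(r)|^2\,r\,dr\ \ge\ 0.
\]
By density, $q$ is nonnegative on $\HH$, and hence Hermitian. So for every
$M>0$ the inner product
\begin{equation}\label{eq:norm}
 \langle f,g\rangle_M=\langle f,g\rangle_{H^1}+Mq(f,g)
\end{equation}
defines an equivalent Hilbert space norm $\|\cdot\|_M$ on $\HH$.

\smallskip
\noindent\emph{Step 2: the pair is $3$-symmetric for every $M$.}
The multipliers $T_1,T_2$ commute, and they are bounded by the Leibniz rule.
Summing the exponential series shows that $U(\xi)f=e^{i\xi\cdot x}f$. With
$\ell_\xi(x)=x_1\xi_2-x_2\xi_1$, we have
\[
 \partial_j(e^{i\xi\cdot x}f)=e^{i\xi\cdot x}(\partial_j+i\xi_j)f,
 \qquad
 L(e^{i\xi\cdot x}f)=e^{i\xi\cdot x}(L+\ell_\xi)f.
\]
The factor $e^{i\xi\cdot x}$ cancels in $L^2$ inner products. Thus
\begin{align*}
 \langle U(\xi)f,U(\xi)g\rangle_M
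 ={}&\langle f,g\rangle_2
 +\sum_{j=1}^2\langle(\partial_j+i\xi_j)f,(\partial_j+i\xi_j)g\rangle_2\\
 &+M\langle(L+\ell_\xi-1)f,(L+\ell_\xi)g\rangle_2 .
\end{align*}
This is a polynomial of degree at most two in $\xi$ whose coefficients are
bounded sesquilinear forms on $\HH$. Hence $Q_T$ is an operator polynomial of
degree at most two.

\smallskip
\noindent\emph{Step 3: the symbol does not factor for large $M$.}
Choose a smooth function, compactly supported in the square $(-2R,2R)^2$,
that equals $z$ on $D$. Its Fourier coefficients on that square decay
rapidly, so
\[
 z=\sum_{a\in\frac{\pi}{2R}\Z^2}c_ae^{ia\cdot x}\quad\text{uniformly on }D,
 \qquad \sum_a(1+|a|)|c_a|<\infty.
\]
Put $C=\sum_a|c_a|$, and fix a nonzero radial function
$f\in C_c^\infty(D;\C^m)$. Neither $C$ nor $f$ depends on $M$. Since
$L(z^nf)=nz^nf$,
\begin{equation}\label{eq:three}
 \|f\|_M=\|f\|_{H^1},\qquad \|zf\|_M=\|zf\|_{H^1},\qquad
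 \|z^2f\|_M\ge\sqrt{2M}\,\|z^2f\|_2 .
\end{equation}

Suppose the symbol of $T$ on $(\HH,\|\cdot\|_M)$ factors. The operator
$W=\sum_ac_aU(a)$ of Lemma~\ref{lem:ineq} is multiplication by $z$, because
convergence in $\HH$ implies convergence in $L^2$. The lemma and
\eqref{eq:three} give
\[
 \sqrt{2M}\,\|z^2f\|_2\le 2C\|zf\|_{H^1}+C^2\|f\|_{H^1}.
\]
This is false for all sufficiently large $M$. For such $M$ the symbol does
not factor, and by \eqref{eq:jordan} the tuple has no Jordan-family
extension.
\end{proof}

\section{Explicit examples}\label{sec:explicit}

The argument is quantitative. It also works on the unit circle $\T$, where
$T_1+iT_2$ becomes a scalar bilateral weighted shift.

\begin{proposition}
In each of the following spaces, multiplication by $x_1$ and by $x_2$ is a
commuting $3$-symmetric tuple whose symbol does not factor.
\begin{enumerate}
\item[(a)] $H_0^1(D;\C^m)$ with the inner product \eqref{eq:norm}, for $R=1$
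and $M=2000$.
\item[(b)] $H^1(\T)$, where $x=(\cos\theta,\sin\theta)$, with the norm
\[
 \Bigl\|\sum_{n\in\Z}\alpha_ne^{in\theta}\Bigr\|^2
 =\sum_{n\in\Z}\bigl(1+32n(n-1)\bigr)|\alpha_n|^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), $3$-symmetry was shown in Step~2. In case (b) the weight is
comparable to $1+n^2$, so the norm is equivalent to the usual one. The inner
product is $\langle f,g\rangle_2+32\langle(L-1)f,Lg\rangle_2$, with respect
to $d\theta/2\pi$. So Step~2 applies with the $\partial_j$ terms omitted.

Let
\[
 p_k(t)=\frac8{\pi^2}\sum_{l=0}^k\frac{(-1)^l}{(2l+1)^2}
 \sin\frac{(2l+1)\pi t}{2}.
\]
These are the Fourier partial sums of the triangular wave of period $4$ that
equals $t$ on $[-1,1]$. Thus $p_k(t)\to t$ uniformly on $[-1,1]$, and
$p_k'\to1$ in $L^2(-1,1)$. Since $\sum_{l\ge0}(2l+1)^{-2}=\pi^2/8$, the
function $w_k=p_k(x_1)+ip_k(x_2)$ is a finite sum $\sum c_ae^{ia\cdot x}$
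with $\sum|c_a|\le2$.

On both the unit disc and the circle, $w_k\to z$ uniformly and in $H^1$. On
the circle this follows from
\[
 \int_0^{2\pi}|p_k'(\cos\theta)-1|^2\sin^2\theta\,d\theta
 \le2\int_{-1}^1|p_k'(t)-1|^2\,dt
\]
and the same bound with sine and cosine exchanged. By the Leibniz rule,
$w_kf\to zf$ and $w_k^2f\to z^2f$ in $H^1$ whenever $f$ is a polynomial in
$x_1,x_2$. If the symbol factors, we may apply Lemma~\ref{lem:ineq} to
multiplication by $w_k$ and let $k\to\infty$. This gives
\begin{equation}\label{eq:four}
 \|z^2f\|\le4\|zf\|+4\|f\|
\end{equation}
for every polynomial $f$ in the space.

In case (a), take $f=(1-|z|^2)u$ with $u\in\C^m$ a unit vector. Integration
in polar coordinates gives
\[
 \|f\|_{H^1}^2=\frac{7\pi}3,\qquad
 \|zf\|_{H^1}^2=\frac{17\pi}{12},\qquad
 \|z^2f\|_2^2=\frac{\pi}{30}.
\]
By \eqref{eq:three} and \eqref{eq:four},
$\sqrt{M/15}\le4\sqrt{17/12}+4\sqrt{7/3}<11$. Hence $M<1815$, a
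contradiction.

In case (b), take $f=1$. Then \eqref{eq:four} reads $\sqrt{65}\le8$, which is
false.
\end{proof}

\end{document}
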